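\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[paper=a4paper,text={160mm,240mm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\inte}{int}
\newcommand{\topic}[1]{\par\medskip\noindent\emph{#1.}\ }

\begin{document}

\title[An elementary proof of isotopy smoothing for surfaces]
{An elementary proof of isotopy smoothing for surfaces with a boundary
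geometric dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cha and Kim showed that topologically isotopic smooth surfaces in an
orientable 4-manifold are smoothly isotopic if they have a geometric dual in
the boundary. We give a short proof by general position and smooth isotopy
extension. It uses neither the theory of topological manifolds nor the
previously known case of disks, and it also applies to isotopies that are not
locally flat.
\end{abstract}

\maketitle

\section{Introduction}

A topological isotopy between smooth surfaces in a 4-manifold cannot always be
replaced by a smooth one. Using deep results on topological manifolds, Cha and
Kim \cite[Theorem~A]{CK26} proved that it can be when there is a geometric
dual in the boundary. How much of that theory does the statement need?

We show that it needs none. The proof below uses the given isotopy only as a
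continuous path of injective maps.

Throughout, $I=[0,1]$, and $S$ is a compact connected surface with nonempty
boundary, orientable or not. An embedding $f\colon S\to M$ is \emph{neat} if
$f^{-1}(\partial M)=\partial S$ and, in the smooth case, $f$ is transverse to
$\partial M$. A \emph{topological isotopy} is a continuous path of neat
embeddings, not necessarily locally flat. Smooth and topological isotopies of
$S$ in $M$ fix $\partial S$ pointwise.

A \emph{geometric dual} of a link $L\subset\partial M$ is an immersed sphere in
$\partial M$ whose intersection with $L$ is a single transverse point.

\begin{theoremalpha}\label{thm:main}
Let $f_0,f_1\colon S\to M$ be smooth neat embeddings into a smooth orientable
$4$-manifold. Suppose that they agree on $\partial S$ and that the link
$f_0(\partial S)$ has a geometric dual in $\partial M$. If $f_0$ and $f_1$ are
topologically isotopic, then they are smoothly isotopic.
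\end{theoremalpha}

For locally flat isotopies, this is the theorem of Cha and Kim. As in their
paper, it has the following consequence.

\begin{corollaryalpha}[{\cite[Corollary~B]{CK26}}]
Let $M$ be a smooth orientable $4$-manifold, and fix a smooth embedding
$\partial S\to\partial M$ with a geometric dual. Then the smooth isotopy
classes of its smooth neat extensions to $S$ correspond bijectively to the
locally flat isotopy classes of its locally flat neat extensions.
\end{corollaryalpha}

\begin{proof}
Theorem~\ref{thm:main} gives injectivity. For surjectivity we quote, as
\cite{CK26} does, the light bulb smoothing theorem \cite[Theorem~C]{CK25}:
a locally flat surface whose boundary is smooth and has a geometric dual is
locally flatly isotopic to a smooth surface. Its parametrization can then be
smoothed, since a surface homeomorphism that is a diffeomorphism on the
boundary is isotopic rel boundary to a diffeomorphism.
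\end{proof}

\topic{Related work}
For disks, Theorem~\ref{thm:main} is due to Cha and Kim
\cite[Corollary~A]{CK25} in the locally flat case and to Cha
\cite[Corollary~4.10]{Cha26} in general. Both proofs combine a topological
version of the Dax invariant with the smooth classification of Kosanovi\'c and
Teichner \cite{KT24b}. For other surfaces, the version without local flatness
appears to be new.

The proof in \cite{CK26} cuts $S$ into a disk along a system of arcs, and
identifies the twisting of the bands around these arcs as the main difficulty.
We take both ideas from there. To control the twisting, Cha and Kim compare
spaces of smooth and topological bands, using topological immersion theory and
a computation of $\pi_2(\mathrm{TOP}(4,1)/\mathrm{TOP}(4,2))$ that rests on
work of Quinn, Kirby--Siebenmann, Kurata and Salvatore--Turchin. They then
apply the theorem for disks. None of these results is used in our proof.

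We use the dual through Cerf's half-disk trick \cite[Appendix]{Cer68}, in the
form developed for disks by Kosanovi\'c and Teichner \cite{KT24a}. The role of
the normal Euler number in Lemma~\ref{lem:return} also comes from their work.
Lemma~\ref{lem:arcs} expresses the known principle that double points with
trivial group element can be discarded in the Dax theory of arcs
\cite{Dax72,Gab21,KT24a}; for arcs in $D^4$, see also \cite{Bud08}. We prove it
directly. The stability of these group elements under $C^0$ perturbation is
also the basis of \cite{Cha26}, whose introduction describes a related
comparison of smooth and topological loops of arcs by Lin, Xie and Zhang.
The new ingredient here is Lemma~\ref{lem:bands}, with the observation that
its weak conclusion is enough.

\topic{Proof strategy}
Attaching a 3-handle along the dual frees an arc $u\subset\partial S$ to move in
the interior. The surface can then be shrunk to a union of bands and a
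boundary collar. So $f_0$ and $f_1$ can be joined smoothly: shrink, move the
bands, and expand. During this motion $u$ traces out a loop of arcs. If the
loop can be contracted through smooth embeddings, then isotopy extension and
an Euler number count finish the proof.

If the bands are moved by the given topological isotopy, the loop visibly
contracts through injective arcs. To pass to smooth arcs, we allow double
points whose loops are null-homotopic. This condition is open, so it survives
smooth approximation, and such double points can be removed afterwards.
It remains to find a smooth motion of the bands whose \emph{sides} follow the
topological motion up to such double points. A generic approximation provides
one, after a twist of a band is inserted at each of finitely many times.

\topic{Organization of the paper}
Section~\ref{sec:prelim} fixes conventions and treats loops of arcs.
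Section~\ref{sec:bands} constructs the motion of the bands.
Section~\ref{sec:surfaces} proves Theorem~\ref{thm:main}.

\section{Preliminaries on embeddings and arcs}\label{sec:prelim}

\subsection{Admissible maps and isotopy extension}

Let $X$ be a smooth manifold, and let $V\subset X$ be a compact smooth
submanifold, possibly with corners, that meets $\partial X$ transversely in a
union of faces $\partial_-V$. A continuous map $V\to X$ is \emph{admissible} if
it is the inclusion near $\partial_-V$ and sends $V\sm\partial_-V$ into
$\inte X$. In a path or homotopy of admissible maps, the neighborhood of
$\partial_-V$ must be independent of the parameters. Write $\Emb(V,X)$ for the
admissible smooth embeddings. Families in $\Emb(V,X)$ are smooth, and
concatenations are reparametrized to be smooth.

Besides relative smooth approximation and transversality, we use the
following classical result.

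\begin{theorem}[Isotopy extension \cite{Pal60,Cer61}]\label{thm:extension}
For a family $a_{s,t}$ in $\Emb(V,X)$, $(s,t)\in I^2$, there is a smooth family
of diffeomorphisms $\phi_{s,t}$ of $X$, compactly supported in $\inte X$, such
that $\phi_{0,t}=\id$ and $\phi_{s,t}\,a_{0,t}=a_{s,t}$. If $a_{s,0}$ and
$a_{s,1}$ are independent of $s$, one may take $\phi_{s,0}=\phi_{s,1}=\id$.
\end{theorem}

\subsection{Loops of arcs in 4-manifolds}

From now on $X$ is a connected smooth 4-manifold. Let $J\subset X$ be a finite
union of disjoint smooth neat arcs, so that $\partial_-J=\partial J$. The
following term is adapted from \cite{FQ90}.

\begin{definition}
An admissible map $a\colon J\to X$ is \emph{$\pi_1$-null} if, whenever
$a(x)=a(y)$, the points $x$ and $y$ lie in the same component of $J$ and the
loop $a|_{[x,y]}$ is null-homotopic in $X$. Write $\cP(J,X)$ for the set of
these maps.
\end{definition}

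Injective admissible maps are $\pi_1$-null. Moreover, the condition is $C^0$
open. Indeed, suppose that $a_n\to a\in\cP(J,X)$ uniformly and
$a_n(x_n)=a_n(y_n)$. Along a subsequence, $(x_n,y_n)\to(x,y)$ with $a(x)=a(y)$.
For large $n$, the points $x_n,y_n$ then lie in one component, and the loop
$a_n|_{[x_n,y_n]}$ is close to, hence freely homotopic to, the null-homotopic
loop $a|_{[x,y]}$. Consequently, a sufficiently close admissible approximation
of a compact family in $\cP(J,X)$ is homotopic to it in $\cP(J,X)$, relative
to the parameters where the two agree.

\begin{lemma}\label{lem:arcs}
Let $J$ be a single arc. A loop in $\Emb(J,X)$ that is null-homotopic in
$\cP(J,X)$ is null-homotopic in $\Emb(J,X)$.
\end{lemma}

\begin{proof}
Let $\{a_w\}_{w\in D^2}$ be a null-homotopy in $\cP(J,X)$. By openness, we may
take it smooth and generic. Each $a_w$ is then an immersion, since
$\dim(D^2\times J)<4$. The equation $a_w(x)=a_w(y)$, $x<y$, has finitely many
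solutions $(w,x,y)$, which are transverse and have distinct values of $w$.
It suffices to contract in $\Emb(J,X)$ a small circle about each of these
values. Translate one of them to $w=0$, and write $a=a_0$ and $a(x)=a(y)$.

First we put $a$ in a standard form. By transversality, $a'(x)$ and $a'(y)$
are independent. So there is a chart $\R^2\times\R^2$, centered at the double
point, whose unit ball $D$ meets $a(J)$ in the two coordinate diameters of
$\R^2\times0$. For small $\kappa>0$, replace $a|_{[x+\kappa,y-\kappa]}$ by an
arc in $\inte D\cap(\R^2\times0)$, so that the resulting immersion $a^*$ meets
$D$ in a planar curl with one crossing. Since $a|_{[x,y]}$ is null-homotopic,
the old and new subarcs are homotopic rel neighborhoods of their ends.
A generic such homotopy creates no further double points and no singular
points, so by isotopy extension a diffeomorphism of $X$ carries $a^*$ to $a$.
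Transporting the chart, we may assume that $a$ itself meets $D$ in this curl.

Next we put the family in a standard form. Let $\rho$ be a bump function on
$J$ supported near $x$, with $\rho(x)=1$, and let
\[
  a^\circ_w=a+(0,\rho w).
\]
Transversality says that the second $\R^2$-component of $a_w(x)-a_w(y)$ has
invertible derivative at $w=0$. After a linear change of the parameter of
$a_w$, this derivative is the identity, as it is for $a^\circ_w$. For small
$w$, interpolate between $a_w$ and $a^\circ_w$ along short geodesics of a
metric that is Euclidean on $D$. Each intermediate family equals $a$ at $w=0$
and has this same derivative, so $(0,x,y)$ is a transverse solution of its
double point equation. By the inverse function theorem and compactness, there
is $\epsilon>0$ such that all these families consist of embeddings for
$0<|w|\le\epsilon$. Thus it suffices to contract
$\{a^\circ_w\}_{|w|=\epsilon}$.

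This loop is obtained from one embedded arc by rotating its part in $D$ about
the plane $\R^2\times0$. By the first Reidemeister move, that part is isotopic
in $D$, rel neighborhoods of its ends, to an arc in $\R^2\times0$. Rotating
each stage of this isotopy deforms the loop to a constant loop.
\end{proof}

\section{Isotopies of bands}\label{sec:bands}

Let $K$ be a finite disjoint union of intervals, and let $B=K\times I\subset X$
be a union of smooth bands with $\partial_-B=\partial K\times I$. Denote their
sides by $J_0=K\times0$ and $J_1=K\times1$, and let $J=J_0\cup J_1$. This
section proves the following.

\begin{lemma}\label{lem:bands}
Let $f_t\colon B\to X$, $t\in I$, be a path of admissible injective maps with
$f_0,f_1\in\Emb(B,X)$. Then there is a path $c_t$ in $\Emb(B,X)$ from $f_0$ to
$f_1$ such that the paths $c_t|_J$ and $f_t|_J$ are homotopic rel endpoints in
$\cP(J,X)$.
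\end{lemma}

\begin{proof}
\emph{Step 1: Approximation.}
Fix a Riemannian metric on $X$. For each $t$, the lifts of the bands $f_t(B)$
to the universal cover are pairwise disjoint. By compactness and proper
discontinuity, they are more than $2\delta$ apart for some $\delta>0$
independent of $t$. Let $O_t$ be the open $\delta$-neighborhood of $f_t(B)$.
Then different bands lie in different components of $O_t$, and every loop in
$O_t$ is null-homotopic in $X$. Hence:
\begin{enumerate}
\item[(a)] An admissible map $J\to O_t$ under which $J_0$ and $J_1$ have
disjoint images belongs to $\cP(J,X)$.
\end{enumerate}
Approximate $f_t$ by a smooth family $g_t$ of admissible maps with $g_0=f_0$
and $g_1=f_1$. If the approximation is close enough, then $g_t(B)\subset O_t$,
$g_t(J_0)\cap g_t(J_1)=\emptyset$, and $g_t|_J$ is homotopic to $f_t|_J$ rel
endpoints in $\cP(J,X)$. We may also assume:
\begin{enumerate}
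\item[(b)] If $g_t(p)=g_t(p')$, then $p$ and $p'$ lie in one band, and $g_t$
sends any path between them in $B$ to a loop that is null-homotopic in $O_t$.
\end{enumerate}
Indeed, by injectivity of the $f_t$ and compactness, a close approximation
forces $p$ and $p'$ to be so near each other that the segment between them is
mapped into a small ball or half-ball in $O_t$. Any other path is homotopic to
this segment in $B$.

Now make $g_t$ generic. Then each $g_t$ is injective on $J_0$, since a double
point imposes four conditions on three variables. Also, $dg_t$ has rank two
along $J_0$, since a drop in rank imposes three conditions on two variables.
By compactness, there is $\epsilon>0$ such that every $g_t$ embeds
$K\times[0,\epsilon]$. Finally, the equation
\begin{equation}\label{eq:crossing}
  g_t(x,0)=g_t(x',y),\qquad y>0,
\end{equation}
imposes four conditions on four variables. It has finitely many solutions,
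which are transverse and occur at distinct times $0<t_1<\dots<t_k<1$. They all
satisfy $\epsilon<y<1$.

\smallskip\noindent
\emph{Step 2: Narrowing the bands.}
Choose a neighborhood $E$ of $\partial K$ such that $E\times I$ contains no
singular point and no preimage of a double point of any $g_t$. Let
$\rho\colon K\to I$ be smooth, equal to $0$ near $\partial K$ and to $1$
outside $E$. Define
\[
  r_s\colon B\to B,\qquad r_s(z,h)=\bigl(z,(1-s\rho(z))h\bigr),
\]
and consider the family $g_tr_s$ over the rectangle $R=[0,1-\epsilon]\times I$.
On the three edges $t=0$, $s=1-\epsilon$ and $t=1$ it consists of embeddings.
These edges give a path $c'$ in $\Emb(B,X)$ from $f_0$ to $f_1$. The fourth
edge gives the path $g_t$.

By (a), $g_tr_s|_J\in\cP(J,X)$ except at the $k$ interior points of $R$ given
by \eqref{eq:crossing}, where $s=1-y$. For small $\eta>0$, each of the disjoint
rectangles
\[
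  R_j=[0,1-\epsilon]\times[t_j-\eta,t_j+\eta]
\]
contains one of these points. Let $\ell_j$ be the loop
$\{g_tr_s|_J\}_{(s,t)\in\partial R_j}$, based at $(1-\epsilon,t_j)$. Deforming
the fourth edge across the punctured rectangle shows that $g_t|_J$ is homotopic
rel endpoints in $\cP(J,X)$ to the path $c'|_J$ with the suitably oriented
loops $\ell_j$ inserted.

It therefore suffices to show that $\ell_j$ is based homotopic in $\cP(J,X)$
to the restriction of a loop in $\Emb(B,X)$ based at $g_{t_j}r_{1-\epsilon}$.
Inserting these loops into $c'$ will give $c_t$.

\smallskip\noindent
\emph{Step 3: Each $\ell_j$ comes from a twist.}
Write $g=g_{t_j}$, $O=O_{t_j}$ and $\alpha=g(J_0)$. We may assume that
$g_t(B)\subset O$ for $|t-t_j|\le\eta$. For these $t$, isotopy extension gives
diffeomorphisms $\phi_t$ of $O$ with $\phi_{t_j}=\id$ and $\phi_t^{-1}g_t=g$
on $J_0$. Replace $g_t$ by $\phi_t^{-1}g_t$ in the definition of $\ell_j$.
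This preserves its based homotopy class, by (a) and the homotopy
$\phi_{t_j+\lambda(t-t_j)}^{-1}g_t$, $\lambda\in I$.

Now only $J_1$ moves, and it moves in $O\sm\alpha$. For each component $K_i$ of
$K$, we have a loop of paths with fixed ends. Its based homotopy class is
determined by an element of $\pi_2(O\sm\alpha)$, based at an endpoint $*$ of
$K_i\times1$. This element is the boundary of the 3-ball
\[
  K_i\times R_j\to O,\qquad (z,s,t)\mapsto\phi_t^{-1}g_tr_s(z,1).
\]
For all but one $i$, the ball misses $\alpha$ and the element is zero. For the
remaining $i$, the ball meets $\alpha$ once, transversely, at the point
$g(x,0)=g(x',y)$. So the element is a meridian sphere of $\alpha$ at that
point, joined to the basepoint by a whisker in the ball. Choosing the whisker
in the slice $t=t_j$, we may take it to be the image under $g$ of a path in
$B$ from $*$ to $(x',y)$.

On the other hand, choose coordinates $K_i\times\R^3$ on a neighborhood in $O$
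of the $i$th band of the embedding $gr_{1-\epsilon}$, in which this band is
$(z,h)\mapsto(z,h\omega)$ for a fixed $\omega\in S^2$. Let
$v\colon K_i\times I\to S^2$ be a smooth map of degree $\pm1$ that equals
$\omega$ near the boundary of the square. The \emph{twist}
\[
  (z,h)\mapsto\bigl(z,\,h\,v(z,\theta)\bigr),\qquad\theta\in I,
\]
with the other bands kept fixed, is a loop in $\Emb(B,O)$ that is constant on
$J_0$. Its side $K_i\times1$ also sweeps out a meridian of $\alpha$, whose sign
we can choose through $\deg v$. This time the whisker lies in
$K_i\times\R^3$, so we may take it to be the image under $g$ of a path in $B$
from $*$ to $(x,0)$.

By (b), the two whiskers are homotopic rel endpoints in $O$. Since $\alpha$ has
codimension three, they are still homotopic in $O\sm\alpha$ when stopped at
the meridian sphere. Thus, for one choice of $\deg v$, the two elements of
$\pi_2(O\sm\alpha)$ agree. This gives a based homotopy from $\ell_j$ to the
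restriction of the twist, fixed on $J_0$ and keeping $J_1$ in $O\sm\alpha$.
Using a collar, we may take it admissible. By (a), it lies in $\cP(J,X)$.
\end{proof}

\section{Isotopies of surfaces in 4-manifolds}\label{sec:surfaces}

Let $f_t\colon S\to M$ be a topological isotopy as in Theorem~\ref{thm:main}.
We may assume that $M$ is connected and oriented. Identify $S$ with $f_0(S)$,
and write $L=\partial S$.

We may also assume that every $f_t$ is the inclusion on a fixed neighborhood
of $\partial S$. To arrange this, first make $f_0$ and $f_1$ products in fixed
collars by smooth isotopies. Then attach external collars to $S$ and $M$, and
extend each $f_t$ as a product. Compressing the collars identifies the enlarged
$S$, $M$, $f_0$ and $f_1$ with the original ones.

\subsection{The geometric dual and the normal Euler number}

The dual shows that a meridian of $L$ is null-homotopic in the exterior of $L$
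in $\partial M$. By Dehn's lemma \cite{Pap57}, this meridian bounds an embedded
disk in the exterior, so the dual can be taken embedded. Choose a bicollar
$I\times S^2\subset\partial M$ of it that meets $L$ in an arc
$u=I\times\omega$.

Introduce corners along $\partial I\times S^2$, so that $I\times S^2$ is a face
of $M$. Choose a collar $I\times S^2\times[0,1)$ of this face that meets $S$ in
$I\times\omega\times[0,1)$. Replace the collar by $I\times\inte D^3$, using the
polar coordinate map $(x,p,r)\mapsto(x,rp)$. The result is a smooth 4-manifold
$N$, with a map $q\colon M\to N$ that collapses each sphere $x\times S^2$ to a
point. (Up to diffeomorphism, $N$ is $M$ with a 3-handle attached along the
dual.)

The map $q$ embeds $S$, and we regard $S$ as a submanifold of $N$ with corners
at $\partial u$. Then $u=I\times0$ is a neat arc in $N$, and
$\partial_-S=\overline{\partial S\sm u}$. The maps $\bar f_t=qf_t\colon S\to N$
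are admissible and injective, they fix $u$ pointwise, and
$\bar f_0,\bar f_1\in\Emb(S,N)$.

Fix a nowhere zero normal vector field $\xi$ on $L\subset\partial M$ that is
constant along $u$. Since $M$ is oriented, a local orientation of $S$ orients
the normal bundle of $f_i$ locally, for $i=0,1$. So this bundle has an Euler
number $e(f_i)\in\Z$ relative to $\xi$, even if $S$ is nonorientable.

\begin{lemma}\label{lem:euler}
$e(f_0)=e(f_1)$.
\end{lemma}

\begin{proof}
Let $\psi$ be a diffeomorphism of $M$, $C^1$ close to the identity, that pushes
$L$ off itself along $\xi$. Approximate $f_t$ and $\psi f_t$ by smooth families
$g_t$ and $g'_t$ in general position, without change near $\partial S$, and
$C^1$ closely at $t=0,1$. Then
\[
  Z=\{(p,p',t)\mid g_t(p)=g'_t(p')\}\subset\inte S\times\inte S\times I
\]
is a compact 1-manifold with boundary at $t=0,1$. Since the $f_t$ are
injective, sufficiently close choices force $(p,p')$ to lie in a prescribed
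small neighborhood of the diagonal of $S\times S$. Orient this neighborhood by
using the same local orientation on both factors. Together with the orientation
of $M$, this orients $Z$. The signed counts of intersections at $t=0$ and at
$t=1$ are therefore equal. At $t=i$ we are intersecting $f_i$ with a push-off
extending $\xi$, so the count is $e(f_i)$.
\end{proof}

\begin{lemma}\label{lem:return}
If $\bar f_0$ and $\bar f_1$ are joined by a path $b_t$ in $\Emb(S,N)$ that
fixes $u$ pointwise, then $f_0$ and $f_1$ are smoothly isotopic in $M$.
\end{lemma}

\begin{proof}
Use the collar coordinates $(x,r)$ on $S$ near $u$. Since $b_t$ is an embedding
fixing $u$, for small $r$ we can write
\[
  b_t(x,r)=\bigl(\beta_t(x,r),\,r\,w_t(x,r)\bigr)\in I\times\R^3,
\]
where $\beta_t(x,0)=x$ and $w_t$ is smooth and nowhere zero. The formula
$(\beta_t,\,w_t/|w_t|,\,r|w_t|)$ shows that $b_t$ lifts through $q$ to a smooth
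path of neat embeddings $\tilde b_t\colon S\to M$ from $f_0$ to $f_1$. This path
is stationary near $\partial_-S$, so we may forget the corners. On $u$ it has
the form
\[
  \tilde b_t(x)=(x,v(x,t))\in I\times S^2,
\]
where $v\colon(I^2,\partial I^2)\to(S^2,\omega)$.

The normal bundles of the $\tilde b_t$ form a plane bundle over $S\times I$
with the same orientation character as $S\times I$. Its Euler number over
$\partial(S\times I)$ is therefore zero. Over $\partial_-S\times I$ it has the
nowhere zero section $\xi$, and over $u\times I$ it is $v^*TS^2$. Hence
\[
  e(f_1)-e(f_0)=\pm2\deg v.
\]
By Lemma~\ref{lem:euler}, $\deg v=0$. So $v$ is null-homotopic rel boundary,
and taking graphs contracts the loop $\tilde b_t|_L$ in $\Emb(L,\partial M)$.

Apply Theorem~\ref{thm:extension} to this contraction, obtaining
diffeomorphisms $\phi_{s,t}$ of $\partial M$. Extend $\phi_{1,t}$ to a
diffeomorphism $\Phi_t$ of $M$ by letting $s$ decrease to $0$ across a collar.
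Then $\Phi_0=\Phi_1=\id$, and $\Phi_t\tilde b_t$ is a smooth isotopy from $f_0$
to $f_1$ that fixes $\partial S$.
\end{proof}

\subsection{From topological to smooth isotopy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a union $K\subset S$ of disjoint neat arcs, disjoint from $u$, that cuts
$S$ into a disk. (If $S$ is a disk, $K$ is empty.) Let $C$ be a closed collar
of $\partial N$ in which $S$ and $K$ are products. Take it so thin that, for
all $t$, $\bar f_t^{-1}(C)=S\cap C$ and $\bar f_t$ is the inclusion on a fixed
neighborhood of this set. Let $X=\overline{N\sm C}$.

Pushing $u$ across the disk gives a smooth path of embeddings
$\sigma_s\colon S\to S$, equal to the identity near $\partial_-S$, such that
$\sigma_0=\id$ and $A=\sigma_1(S)$ is a thin neighborhood of
$\partial_-S\cup K$. We choose $A$ so that $B=A\cap X$ is a union of bands
around the arcs $K\cap X$. The union of their sides is $J=\sigma_1(u)\cap X$.

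Apply Lemma~\ref{lem:bands} to $\bar f_t|_B\colon B\to X$, and extend the
resulting path and homotopy by the inclusion in $C$. We obtain a path $c_t$ in
$\Emb(A,N)$ from $\bar f_0|_A$ to $\bar f_1|_A$, and a homotopy rel endpoints
\begin{equation}\label{eq:sides}
  c_t\sigma_1|_u\simeq\bar f_t\sigma_1|_u\quad\text{in }\cP(u,N).
\end{equation}
The extended arcs are indeed $\pi_1$-null, because each double point belongs
to a single component of $J$, and its loop is null-homotopic in $X$.

Let $b$ be the concatenation of the three paths
\[
  \{\bar f_0\sigma_s\}_{s\in I},\qquad
  \{c_t\sigma_1\}_{t\in I},\qquad
  \{\bar f_1\sigma_{1-s}\}_{s\in I}.
\]
It is a path in $\Emb(S,N)$ from $\bar f_0$ to $\bar f_1$, and $b|_u$ is a loop
in $\Emb(u,N)$. The square of injective arcs
\[
  (s,t)\mapsto\bar f_t\sigma_s|_u
\]
is constant on the edge $s=0$. By \eqref{eq:sides}, its boundary is homotopic
to $b|_u$ in $\cP(u,N)$. Thus $b|_u$ is null-homotopic in $\cP(u,N)$, and hence
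in $\Emb(u,N)$ by Lemma~\ref{lem:arcs}.

Apply Theorem~\ref{thm:extension} to a based null-homotopy of $b|_u$. Then
$\phi_{1,t}b_t$ is a path in $\Emb(S,N)$ from $\bar f_0$ to $\bar f_1$ that
fixes $u$ pointwise. Lemma~\ref{lem:return} completes the proof.
\end{proof}

\topic{Unparametrized surfaces}
The statement for submanifolds follows as in \cite{CK26}. Suppose that a
topological ambient isotopy of $M$ rel $\partial M$ carries a smooth neat
surface $S_0$, whose boundary has a geometric dual, to a smooth neat surface
$S_1$. The resulting homeomorphism $S_0\to S_1$ is isotopic rel boundary to a
diffeomorphism. By Theorem~\ref{thm:main} and smooth isotopy extension, a
smooth ambient isotopy rel $\partial M$ carries $S_0$ to $S_1$.

\end{document}
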